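# Spinning and Spinning Deviation Equations of Bodies Coupled to Two Metrics: Completeness and the Set of Possible Motions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spinning equations of a test body coupled to two Lorentzian metrics $g$ and $f$ are derived from its conservation law, together with their Lagrangian and their deviation equations. They are shown to be complete: solutions with strictly positive monopole part and small dipole part are realized by smooth bodies obeying the dominant energy condition in both metrics. Only $\dim(\mathfrak{so}(g)\cap\mathfrak{so}(f))$ components of the spin obey an evolution law, so for a generic pair there is no precession law at all. The paths of arbitrarily small bodies are described, and they are determined by their past exactly when $f$ is a constant multiple of $g$. In a spatially flat bi-metric cosmology, small bodies of zero momentum can follow a curve if and only if its speed is at most half the difference of the two light speeds.

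## 1 Introduction

A second metric has entered gravitation in several ways. Rosen [1] used a flat background, Moffat [2] a metric with a different light cone, and Milgrom [3] a twin sector. Hassan and Rosen [4] constructed ghost-free bi-gravity. Verozub [5] treated metrics with common geodesics as gauge equivalent.

Akrami, Koivisto and Solomon [6] coupled matter to both metrics at once and found that their point particle follows a Finsler geodesic. Kahil [7] then proposed spinning and spinning deviation equations for each of these theories, by postulating a Lagrangian in each case. This leaves open which equations a body must obey, and which of their solutions belong to bodies of positive energy.

In general relativity the equations of motion follow from the conservation law [8–10], and small bodies of positive energy follow geodesics [11, 12]. Forces and torques from further fields have been obtained for external tensors by Bailey and Israel [13], for metric-affine gravity by Puetzfeld and Obukhov [14], and for Finsler spaces by Marsot and Liu [15]. The closest general result is that of Gralla [16]. He showed that in a theory with tensor fields of any rank the leading motion of a small body involves finitely many free functions. Works [13–16] derive equations of motion, but do not determine which values of the free functions a body of positive energy can produce.

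The aim of this work is to address both questions for two metrics, including the spin. The main results are the following.

1. All pole-dipole objects are classified, for every pair of metrics (Theorem 1).
2. Those with strictly positive monopole part and small dipole part are realized by smooth positive bodies (Theorem 2). For a generic pair the spin history is therefore arbitrary.
3. The paths of small bodies satisfy an explicit system with inequalities. For a generic pair and timelike momentum, this system is also sufficient (Theorem 3).
4. A deterministic law of motion holds only for constantly proportional metrics (Theorem 4). In cosmology its failure is measured exactly (Theorem 5).

Section 2 fixes the setting, and Section 3 derives the equations. Section 4 constructs the bodies, and Section 5 treats their paths. Section 6 examines two cases in bi-gravity, Section 7 deals with Verozub's theory, and Section 8 concludes.

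## 2 From Extended Bodies to Spinning Objects

We work in a connected region with coordinates $(t,x^i)$ and smooth metrics $g,f$ of signature $(-+++)$. We assume that $dt$ is timelike for both metrics, and that some vector field $n$ with $n^0>0$ is timelike for both. This is the causal configuration required in Hassan–Rosen theory [17]. No field equations are used. Curves are written $\gamma(t)=(t,x(t))$, with $u=d\gamma/dt$, on a compact interval that we take to be $[0,1]$.

A *body* is a pair $(T,\bar T)$ of smooth symmetric tensor densities with spatially compact support. It defines the functional

$$\mathcal T(k,\bar k)=\tfrac12\int (T^{ab}k_{ab}+\bar T^{ab}\bar k_{ab})\,d^4x ,$$

which is required to be *conserved*:

$$\mathcal T[\xi]:=\mathcal T(\mathcal L_\xi g,\mathcal L_\xi f)=0 \tag{1}$$

for all $\xi$ with compact support in $0<t<1$. This is the Noether identity of a covariant matter action that depends on both metrics. In coordinates it reads $\partial_a\Theta^a{}_b=\Phi_b$, where

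$$\Theta^a{}_b=T^{ac}g_{cb}+\bar T^{ac}f_{cb},\qquad \Phi_b=\tfrac12\left(T^{cd}\partial_bg_{cd}+\bar T^{cd}\partial_bf_{cd}\right). \tag{2}$$

The pair is *positive* if $T$ obeys the dominant energy condition for $g$ and $\bar T$ obeys it for $f$. For $T$ this means $T^{ab}\zeta_a\zeta'_b\ge0$ for all nonzero causal covectors in the same half-cone. The pair is *strictly positive* if all these inequalities are strict. Strictly positive pairs form the interior of the closed convex cone of positive pairs.

A *pole-dipole* on a smooth curve is a functional $\int\cdots dt$ that is linear in $k,\bar k$ and their first derivatives on $\gamma$, with smooth coefficients. A *monopole* contains no derivatives, and is given by a pair $\sigma=(\tau,\bar\tau)$ along $\gamma$. By Taylor's theorem, the pole-dipole part of a body of radius $\varepsilon$ with bounded $\int(|T|+|\bar T|)$ satisfies (1) up to $O(\varepsilon^2)$.

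### The Papapetrou Equations in General Relativity: the Basic Identity

Indices are moved with $g$. Its connection is $\nabla$, with $[\nabla_c,\nabla_d]V^a=R^a{}_{bcd}V^b$. On tensors along $\gamma$, a dot means $u^a\nabla_a$, except in formulas written in coordinates. Put $K=\frac12\mathcal L_\xi g$ and $\omega_{ab}=\nabla_{[a}\xi_{b]}$. The Ricci identity gives the Killing transport formulas [18]

$$\nabla_a\xi_b=K_{ab}+\omega_{ab},\qquad \nabla_a\omega_{bc}=R_{cbad}\xi^d+\nabla_bK_{ac}-\nabla_cK_{ab}. \tag{3}$$

Let $P$ be a vector and $S$ an antisymmetric tensor along $\gamma$. Differentiating $P^a\xi_a+\frac12S^{ab}\omega_{ab}$ and integrating, we obtain

$$\int\left(P^au^bK_{ab}+S^{ca}u^b\nabla_cK_{ab}\right)dt=-\int\left(E_a\xi^a+\tfrac12E^{ab}\omega_{ab}\right)dt, \tag{4}$$

where

$$E_a=\dot P_a+\tfrac12R_{abcd}u^bS^{cd},\qquad E^{ab}=\dot S^{ab}-2P^{[a}u^{b]}.$$

The Papapetrou equations are $E_a=0$ and $E^{ab}=0$.

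## 3 Spinning and Spinning Deviation Equations for an Arbitrary Pair of Metrics

Let $N^{ab}$ and $D^{cab}$ be tensors along $\gamma$, symmetric in $a,b$. Define

$$F_e=\tfrac12N^{ab}\nabla_ef_{ab}+\tfrac12D^{cab}\nabla_e\nabla_cf_{ab},$$

$$M^a{}_e=N^{ab}f_{eb}+\tfrac12D^{abc}\nabla_ef_{bc}+D^{cab}\nabla_cf_{eb}. \tag{5}$$

Write $\delta(\nabla f)$ for the first variation of $\nabla f$ under $\delta g=k$, $\delta f=\bar k$.

**Theorem 1.** *The conserved pole-dipoles on $\gamma$ are exactly the functionals*

$$\mathcal T=\tfrac12\int\Big[(P^au^b-M^{ab})k_{ab}+S^{ca}u^b\nabla_ck_{ab}+N^{ab}\bar k_{ab}+D^{cab}\,\delta(\nabla_cf_{ab})\Big]dt \tag{6}$$

*in which $S$ is antisymmetric and*

$$\dot P_a=-\tfrac12R_{abcd}u^bS^{cd}+F_a,\qquad \dot S^{ab}=2P^{[a}u^{b]}+2M^{[ab]}. \tag{7}$$

*With the normalization $D^{0ab}=0$, the moments $P,S,N,D$ are unique.*

The force and torque have the general form found in [13]. The classification follows Tulczyjew's method [9].

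*Proof.* Use coordinates $(t,y)$ with $y=x-x(t)$, so that $u=\partial_0$. After derivatives along $u$ are integrated by parts, the dependence of $\mathcal T$ on $\bar k$ determines $N$ and $D$ uniquely, with $D^{0ab}=0$.

Let $\mathcal T_f$ denote the last two terms of (6). For $(k,\bar k)=(\mathcal L_\xi g,\mathcal L_\xi f)$, covariance gives $\delta(\nabla f)=\mathcal L_\xi(\nabla f)$. Hence

$$\mathcal T_f[\xi]=\int\left(F_a\xi^a+M^{ab}\nabla_a\xi_b\right)dt. \tag{8}$$

The remainder $\mathcal T-\mathcal T_f$ depends on $k$ alone. It can be written as $\frac12\int(\tau^{ab}k_{ab}+\mu^{iab}\nabla_ik_{ab})\,dt$.

Apply (1) to $\xi_b=\chi_{ijb}(t)y^iy^j$. This gives $\mu^{(ij)b}=0$. Thus $\mu^{ijl}$ is antisymmetric in its first pair of indices and symmetric in its last pair, so it vanishes. It follows that $\mu^{iab}=S^{i(a}u^{b)}$ for the unique antisymmetric $S$ with $S^{ij}=2\mu^{ij0}$ and $S^{i0}=\mu^{i00}$.

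One more integration by parts puts the remainder in the form $\frac12\int(\tilde\tau^{ab}k_{ab}+S^{ca}u^b\nabla_ck_{ab})\,dt$. By (8), and by (4) with $P=0$, condition (1) becomes

$$\int\Big[\big(\tilde\tau^{ab}+M^{ab}-\tfrac12\dot S^{ab}\big)\nabla_a\xi_b+\big(F_a-\tfrac12R_{abcd}u^bS^{cd}\big)\xi^a\Big]dt=0 .$$

The fields $\xi_b=\chi_{ib}(t)y^i$ show that the first bracket equals $u^aP^b$ for a unique $P$. Its symmetric part gives (6), and its antisymmetric part gives the second equation of (7). Integrating $P^b\dot\xi_b$ by parts gives the first.

Conversely, (4) and (8) show that every functional (6) satisfies

$$\mathcal T[\xi]=\int\Big[(F_a-E_a)\xi^a+\big(M^{ab}-\tfrac12E^{ab}\big)\omega_{ab}\Big]dt, \tag{9}$$

and this vanishes under (7). ∎

If matter couples to a single metric, as in [1–3], we may call that metric $g$. Then $N=D=0$, and (7) reduces to the Papapetrou equations of that metric. In particular, the difference of two curvatures proposed for BIMOND in [7] does not arise from the conservation law.

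**The Lagrangian.** Put $\Psi^a=\xi^a$ and $\Psi_{ab}=\omega_{ab}$ on $\gamma$. Up to a total derivative, the integrand of (9) is

$$L=P_a\dot\Psi^a+\tfrac12S_{ab}\dot\Psi^{ab}+\big(F_a-\tfrac12R_{abcd}u^bS^{cd}\big)\Psi^a+\big(P_au_b+M_{ab}\big)\Psi^{ab}.$$

This is a Lagrangian of Bażański type [19], obtained here from (1). Variation of $\Psi^a$ and of the antisymmetric $\Psi^{ab}$ returns (7).

**The deviation equations.** Consider a one-parameter family of solutions with deviation vector $\Psi$. Let a prime denote the covariant derivative in the parameter. We have $u'=\dot\Psi$, and $(V'^a)^{\boldsymbol\cdot}-(\dot V^a)'=R^a{}_{bcd}V^bu^c\Psi^d$ for any vector $V$. Differentiating (7) gives

$$(P'^a)^{\boldsymbol\cdot}=R^a{}_{bcd}P^bu^c\Psi^d-\tfrac12\Big(\Psi^e\nabla_eR^a{}_{bcd}\,u^bS^{cd}+R^a{}_{bcd}\dot\Psi^bS^{cd}+R^a{}_{bcd}u^bS'^{cd}\Big)+F'^a,$$

$$(S'^{ab})^{\boldsymbol\cdot}=\big(R^a{}_{ecd}S^{eb}+R^b{}_{ecd}S^{ae}\big)u^c\Psi^d+2P'^{[a}u^{b]}+2P^{[a}\dot\Psi^{b]}+2M'^{[ab]}. \tag{10}$$

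Here $F'$ and $M'$ follow from (5) by the Leibniz rule, the prime acting as $\Psi^d\nabla_d$ on $f$ and its derivatives. For a single metric, equations of this kind appear in [20].

Every solution of (10) comes from a family. Indeed, choose curves, moments $N,D$ and initial values with the given first variations. Solve the linear system (7) on each curve, and use uniqueness for (10).

**The number of spin equations.** Let

$$\mathfrak h=\mathfrak{so}(g)\cap\mathfrak{so}(f),\qquad d=\dim\mathfrak h,\qquad A=g^{-1}f .$$

Thus $\mathfrak h$ consists of the elements of $\mathfrak{so}(g)$ that commute with $A$. If $A$ has distinct eigenvalues, which is the generic case, such an element is a polynomial in $A$. It is then both $g$-symmetric and $g$-antisymmetric, so $d=0$. At the other extreme, $d=6$ exactly when $A$ is scalar. We regard $S$ as a linear form on $\mathfrak{so}(g)$.

**Corollary 1.** *Suppose $d$ is constant along $\gamma$, and choose a smooth splitting $\mathfrak{so}(g)=\mathfrak h\oplus\mathfrak m$. Then $D$, the restriction $S|_{\mathfrak m}$, and $4+d$ components of $N$ may be prescribed as arbitrary smooth functions. Equations (7) reduce to $4+d$ linear ordinary differential equations for $P$ and $S|_{\mathfrak h}$.*

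*Proof.* The contribution of $N$ to the torque, paired with $\omega$, is proportional to $N^{ac}f_c{}^b\omega_{ab}$. This vanishes for all $N$ exactly when $\omega\in\mathfrak h$. So the torques produced by $N$ fill the annihilator of $\mathfrak h$.

Choose a $(6-d)$-dimensional bundle of tensors $N$ that maps isomorphically onto this annihilator. The $\mathfrak m$-components of the spin equation determine the part of $N$ in this bundle, as an affine function of $P$ and $S|_{\mathfrak h}$. Substitution into the other equations gives the stated system. ∎

## 4 Spinning Objects of Positive Energy

A pole-dipole with nonzero dipole part is never positive as a distribution [12]. It is therefore not evident that the freedom in Corollary 1 is available to positive bodies. The next theorem shows that it is, with no assumption on $\mathfrak h$.

**Theorem 2.** *Let $\mathcal T_0$ be a conserved, strictly positive monopole on a smooth curve $\gamma$, and let $\mathcal T_1$ be any conserved pole-dipole on $\gamma$. There is $\alpha_0>0$ with the following property. For $|\alpha|\le\alpha_0$ and all sufficiently small $\varepsilon$, there is a smooth, positive, exactly conserved body supported in $|x-x(t)|\le\varepsilon$ such that*

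$$\mathcal T=\mathcal T_0+\alpha\varepsilon\,\mathcal T_1+O(\varepsilon^2).$$

*The error is measured against the $C^2$ norm of test fields supported in $0<t<1$. Uniformly in $t$, the spatial integrals of the body equal those of $\mathcal T_0$ up to $O(\varepsilon)$, and its first moments equal those of $\alpha\varepsilon\mathcal T_1$ up to $O(\varepsilon^2)$.*

We smear the skeleton and then cancel the failure of conservation by a small stress. That stress is built by averaging transport along segments, an idea due to Bogovskii [21] and developed for general operators in [22]. The additional point needed here is a pointwise bound that holds up to the surface of the body.

*Proof.* Use the coordinates $(t,y)$. Constants $C$ are independent of $\varepsilon$ and of $|\alpha|\le1$. Choose smooth radial functions $w,\rho\ge0$ on $\mathbb R^3$, each of integral one. Let $w$ be nonincreasing and positive exactly on the open unit ball, and let $\rho$ be supported in the ball of radius $1/4$. Put $w_\varepsilon=\varepsilon^{-3}w(y/\varepsilon)$, and define $\rho_\varepsilon$ likewise.

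*Step 1: a first approximation.* Let $\mathcal T_j^y$ be the coordinate translate of $\mathcal T_j$ to the curve $t\mapsto(t,y)$. Set

$$\mathcal T^*=\int\left(w_\varepsilon(y)\,\mathcal T_0^y+\alpha\varepsilon\rho_\varepsilon(y)\,\mathcal T_1^y\right)dy .$$

Let $\sigma_0$ be the coefficient of $\mathcal T_0$, and let $\sigma_1,\mu^i$ be those of $\mathcal T_1$. The density of $\mathcal T^*$ is

$$w_\varepsilon\sigma_0+\alpha\varepsilon\left(\rho_\varepsilon\sigma_1-\mu^i\partial_i\rho_\varepsilon\right)=w_\varepsilon\big(\sigma_0+O(\alpha)\big). \tag{11}$$

Since $w$ is even, $\mathcal T^*=\mathcal T_0+\alpha\varepsilon\mathcal T_1+O(\varepsilon^2)$.

*Step 2: the defect.* Integrate all time derivatives in $\mathcal T_j^y[\xi]$ by parts. The integrand becomes a combination of $\xi$, $\partial_i\xi$ and $\partial_i\partial_l\xi$, the last being absent for $j=0$. These can be prescribed independently along $\gamma$. So conservation of $\mathcal T_j$ says that all the coefficients vanish at $y=0$.

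Put $\Xi=(\xi_a,\omega_{ab})$. By (3), first derivatives of $\xi$ are combinations of $\Xi$ and $K$, while second derivatives also involve $\partial K$. Therefore

$$\mathcal T^*[\xi]=\int\left(Z\cdot\Xi+V\cdot K+B\cdot\partial K\right)d^4x, \tag{12}$$

$$Z=w_\varepsilon Z_0+\alpha\varepsilon\rho_\varepsilon Z_1,\qquad V=w_\varepsilon V_0+\alpha\varepsilon\rho_\varepsilon V_1,\qquad B=\alpha\varepsilon\rho_\varepsilon B_1 .$$

The functions $Z_j,V_j,B_1$ are smooth, independent of $\varepsilon$, and zero at $y=0$.

Call a functional of $K$ *small* if it has a smooth density bounded by $C\varepsilon w_\varepsilon$ and is itself bounded by $C\varepsilon^2\|K\|_{C^2}$. The $V$ term is small, by evenness of $w$. The $B$ term is small because $\int|B|=O(\varepsilon^2)$, while $\partial B=O(\varepsilon^{-2})$ is supported where $w_\varepsilon\ge\varepsilon^{-3}/C$. It remains to write the $Z$ term as a small functional of $K$.

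*Step 3: transport.* Equations (3) have the form $\partial_a\Xi=\Omega_a\Xi+L_a$. Here $\Omega_a$ is a smooth matrix, and $L_a$ is linear in $K,\partial K$ with smooth coefficients. Let $\mathcal U(y,y')$ be the propagator of $\Omega$ along the segment from $y'$ to $y$ at fixed $t$. With $y_s=y'+s(y-y')$, we have

$$\Xi(y)=\mathcal U(y,y')\,\Xi(y')+\int_0^1\mathcal U(y,y_s)\,(y-y')^iL_i(y_s)\,ds. \tag{13}$$

Multiply by $Z(t,y)\rho_\varepsilon(y')$ and integrate over $t,y,y'$. This splits the $Z$ term into a base term and a segment term.

*Step 4: the segment term.* Put $y=\varepsilon Y$ and $y'=\varepsilon Y'$. Both $Z/w_\varepsilon$ and $y-y'$ supply a factor $\varepsilon$. The coefficients of $K$ and $\partial K$ at the point $(t,\varepsilon X)$ thus have the form $\varepsilon^2\varepsilon^{-3}J(t,X)$. Here $J$ is the push-forward of

$$w(Y)\rho(Y')\,G\;dY\,dY'\,ds\qquad\text{under}\qquad X=(1-s)Y'+sY,$$

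and $G(t,Y,Y',s)$ is smooth, with derivatives bounded uniformly in $\varepsilon$. We claim that $J$ is smooth and that

$$|J|+|\partial_tJ|+|\partial_XJ|\le Cw(X). \tag{14}$$

For $s\le\frac12$, eliminate $Y'$ in favour of $X$. The contribution is smooth with bounded derivatives. It is supported in $|X|\le\frac58$, where $w$ is bounded below.

For $s\ge\frac12$, eliminate $Y=X+\ell(X-Y')$, where $\ell=1/s-1\in[0,1]$. The contribution is again smooth with bounded derivatives, which settles $|X|\le\frac12$. For $|X|\ge\frac12$ we use

$$\frac{d|Y|}{d\ell}=\frac{|Y|^2-Y\cdot Y'}{(1+\ell)|Y|}\ge\frac18 .$$

Since $w$ is radial and nonincreasing, this gives $w(Y)\le w(X)$ and $\int|\nabla w(Y)|\,d\ell\le8w(X)$. Differentiation under the integral now proves (14).

The coefficients are therefore bounded by $C\varepsilon^2w_\varepsilon$, and their first derivatives in $(t,y)$ by $C\varepsilon w_\varepsilon$. So the segment term is small.

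*Step 5: the base term.* It equals $\int\rho_\varepsilon(y')\,z\cdot\Xi(t,y')\,dt\,dy'$, where

$$z(t,y')=\int Z(t,y)\,\mathcal U(y,y')\,dy .$$

We have $\mathcal U=1+O(\varepsilon)$ and $\int|Z|\,dy=O(\varepsilon)$. Evenness gives $\int Z\,dy=O(\varepsilon^2)$. Hence $z=O(\varepsilon^2)$ and $\partial_{y'}z=O(\varepsilon)$.

Solve $\partial_tW+W\Omega_0=z$ with $W(0,y')=0$. Then $W$ and $\partial_tW$ are $O(\varepsilon^2)$, and $\partial_{y'}W=O(\varepsilon)$. Since $\partial_t(W\cdot\Xi)=z\cdot\Xi+W\cdot L_0$, the base term equals

$$-\int\rho_\varepsilon\,W\cdot L_0\;dt\,dy'.$$

It is small for the same reason as the $B$ term.

*Step 6: positivity.* We have shown that $\mathcal T^*[\xi]=\int T_{\rm c}^{ab}K_{ab}\,d^4x$ for a small functional with density $T_{\rm c}$. Subtract $T_{\rm c}$ from the first tensor of the pair (11). The resulting pair satisfies (1) exactly, and equals

$$w_\varepsilon\big(\sigma_0+O(\alpha)+O(\varepsilon)\big).$$

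Strict positivity is an open condition and $\gamma$ is compact, so the pair is positive for small $\alpha$ and $\varepsilon$. The statements about moments follow from (11) and $|T_{\rm c}|\le C\varepsilon w_\varepsilon$. ∎

**Corollary 2.** *Let $\gamma$ carry a conserved, strictly positive monopole, and suppose $\mathfrak h=0$ along $\gamma$. Let $s^{ab}(t)$ be any smooth antisymmetric tensor along $\gamma$. For small $\alpha$ and all small $\varepsilon$, there are positive bodies of radius $\varepsilon$ about $\gamma$ whose spin is $\alpha\varepsilon\,s(t)+O(\varepsilon^2)$.*

*Proof.* Corollary 1 supplies a conserved $\mathcal T_1$ with $S=s$ and $D=0$. Apply Theorem 2. ∎

The spin of a positive body with fixed energy and radius $\varepsilon$ is at most of order $\varepsilon$. At this leading order it can therefore turn, reverse or vanish while the path stays the same. A centre-of-mass condition does not restore a precession law, since $s$ may be chosen orthogonal to the momentum of $\mathcal T_0$. The formula (16) below shows that suitable curves pass through every point.

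## 5 Paths of Small Bodies in Bi-gravity Type Theories

Evaluate the linear maps (2) on a monopole $\sigma$ at $\gamma(t)$. Testing (1) with $\chi(t)\partial_b$ and $\chi(t)x^i\partial_b$ shows that $\sigma$ is conserved exactly when, in coordinates,

$$\Theta(\sigma)^a{}_b=u^ap_b,\qquad \frac{dp_b}{dt}=\Phi(\sigma)_b . \tag{15}$$

The particle of [6] is the special solution in which both $\tau$ and $\bar\tau$ are multiples of $u\otimes u$, with constant masses.

Another family will be useful. Let $p$ be timelike for both metrics, with $p(n)<0$. Put $v=g^{-1}p$ and $\bar v=f^{-1}p$. For $0<\theta<1$ set $\nu=(1-\theta)v^0+\theta\bar v^0$ and

$$\sigma_\theta=\frac{\big((1-\theta)\,v\otimes v,\ \theta\,\bar v\otimes\bar v\big)}{\nu},\qquad u_\theta=\frac{(1-\theta)v+\theta\bar v}{\nu}. \tag{16}$$

This pair is strictly positive, and $\Theta(\sigma_\theta)=u_\theta\otimes p$. For any smooth function $\theta(t)$, system (15) is then an ordinary differential equation for $(x,p)$.

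Call a continuous curve a *path* if every tube $|x-x(t)|\le\varepsilon$ supports a nonzero positive body. Call $(\gamma,p)$ *attained* if, along a sequence $\varepsilon\to0$, the bodies can be chosen so that their momenta $\int\Theta^0{}_b\,d^3x$ converge uniformly to a nowhere vanishing $p_b(t)$.

**Theorem 3.** *(a) Every path belongs to an attained pair. Every attained pair is Lipschitz, and satisfies (15) almost everywhere for some bounded, measurable, positive $\sigma$.*

*(b) Conversely, such a solution of (15), with $p$ nowhere zero, is attained in each of two cases:*

*(i) $\gamma$ and $\sigma$ are smooth, and $\sigma$ is strictly positive;*

*(ii) $\mathfrak h=0$ along $\gamma$, and $p$ is timelike for both metrics.*

*Proof.* In this proof we refer $T$ and $\bar T$ to orthonormal frames of their own metrics, so that the positive cone is fixed.

(a) We use a compactness argument in the spirit of [12]. By the dominant energy condition, the energy $\mathcal E(t)=-\int\Theta^0{}_bn^b\,d^3x$ is comparable to $\int(|T|+|\bar T|)\,d^3x$. Conservation then gives $|d\mathcal E/dt|\le C\mathcal E$.

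For a path, normalize the bodies by $\mathcal E(0)=1$. For an attained pair, $\mathcal E$ is already bounded, because the momenta converge. In both cases the spatial integrals of $(T,\bar T)$ are bounded in $L^\infty$, and a subsequence converges weak-$*$ to a positive $\sigma$. The momenta are uniformly Lipschitz, so along a subsequence they converge uniformly to $p_b=\Theta(\sigma)^0{}_b$. Moreover $-p(n)=\lim\mathcal E>0$.

Passing to the limit in (1) with the two test fields above gives, as distributions,

$$\frac{dp_b}{dt}=\Phi_b,\qquad \frac{d(x^ip_b)}{dt}=\Theta^i{}_b+x^i\Phi_b .$$

So $p$ and $x^ip$ are Lipschitz. As $p$ never vanishes, $x$ is Lipschitz, and (15) follows.

(b) Case (i) is Theorem 2 with $\alpha=0$. For case (ii) it suffices, by a diagonal argument, to approximate $(x,p)$ uniformly by solutions of type (i).

The annihilator of the image of $\Theta$ is $\mathfrak h$. Hence $\Theta_x$ has a smooth right inverse $\mathcal R_x$ near $\gamma$. Put $\lambda(t)=\eta e^{\Lambda t}$, with $\Lambda$ to be fixed and $\eta$ small. Along $(x(t),p(t))$ form

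$$(1-\lambda)(\sigma,u)+\lambda(\sigma_{1/2},u_{1/2}).$$

This satisfies the first equation of (15). Its first entry lies at distance at least $2c_0\lambda(t)$ from the boundary of the cone, where $c_0>0$ is independent of $\eta$ and $\Lambda$.

Mollify in $t$ on the scale $\eta^2$, reflecting at the endpoints, to obtain smooth $(\hat\sigma,\hat u)$. For small $\eta$ the distance from the boundary is still at least $c_0\lambda(t)$. Since $x$ and $p$ are Lipschitz, $\Theta_x\hat\sigma-\hat u\otimes p=O(\eta^2)$.

With the original initial values, solve

$$\frac{d\tilde x^i}{dt}=\hat u^i,\qquad \frac{d\tilde p}{dt}=\Phi_{\tilde x}\tilde\sigma,\qquad \tilde\sigma=\hat\sigma+\mathcal R_{\tilde x}\big(\hat u\otimes\tilde p-\Theta_{\tilde x}\hat\sigma\big).$$

This is a smooth solution of (15). Put $\Delta=|\tilde x-x|+|\tilde p-p|$. Mollification changes the integral of a bounded function against a Lipschitz function by $O(\eta^2)$. Therefore

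$$|\tilde\sigma-\hat\sigma|\le C(\eta^2+\Delta),\qquad \Delta(t)\le C\eta^2+C\int_0^t(\lambda+\Delta)\,dt',$$

with $C$ independent of $\Lambda$ and $\eta$. For $\Lambda>C$, Gronwall's inequality gives

$$\Delta\le Ce^C\eta^2+\frac{C\lambda(t)}{\Lambda-C}.$$

Take $\Lambda$ large and then $\eta$ small. Then $|\tilde\sigma-\hat\sigma|<c_0\lambda(t)$, so $\tilde\sigma$ is strictly positive. Also $\Delta\to0$ uniformly as $\eta\to0$. ∎

We can now decide when an analogue of the Geroch–Jang theorem [11] holds.

**Theorem 4.** *The following are equivalent.*

1. *$f$ is a constant multiple of $g$.*
2. *$F_a$ and $M^{[ab]}$ vanish identically for all $N,D$, so that (7) is the Papapetrou system.*
3. *Any two smooth paths on a common time interval that agree on an initial subinterval coincide.*

*Proof.* Statement 1 implies 2 by (5). Under 2, vanishing of the torque makes $A$ scalar, and vanishing of the force gives $\nabla f=0$. This is 1.

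Under 1, the first equation of (15) makes $u\otimes g^{-1}p$ symmetric, so $g^{-1}p$ is parallel to $u$. The second then says that $p$ is parallel transported. By Theorem 3(a) every path is a geodesic, and 3 follows.

Suppose that 1 fails. On a short interval about $t_0$ we compare two solutions of type (16), which agree for $t\le t_0$. In the first, $\theta=\frac13$ throughout. In the second, $\theta$ moves smoothly from $\frac13$ to $\frac23$ during $[t_0,t_0+\eta]$. Both curves are paths by Theorem 3(b). During the switch, $x$ and $p$ change only by $O(\eta)$.

If $A$ is not scalar at some point, start there at time $t_0$. The admissible covectors $p$ form an open set, so one of them has $v$ and $\bar v$ not parallel. Then $u_{1/3}\ne u_{2/3}$, and for small $\eta$ the two velocities differ at $t_0+\eta$.

Otherwise $f=e^{2\varphi}g$ with $d\varphi\neq0$ at some point. Start there, with $p$ not parallel to $d\varphi$. Now $u_\theta=v/v^0$, and (15) gives

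$$\nabla_up=\frac{\theta e^{-2\varphi}}{1-\theta+\theta e^{-2\varphi}}\;\frac{g^{-1}(p,p)}{v^0}\;d\varphi .$$

The first factor is strictly increasing in $\theta$. So for small $\eta$ the two accelerations differ at $t_0+\eta$. In both cases 3 fails. ∎

## 6 Spinning and Path Equations of Bi-gravity in Two Special Cases

**(i) Two Papapetrou tensors on one curve.** The bi-gravity object of [7] carries a spin for each metric. To describe it, let $T$ have the form on the left of (4), with moments $P,S$. Let $\bar T$ have the same form with respect to $f$, with moments $\bar P,\bar S$. Define $\bar E_a$ and $\bar E^{ab}$ using $f$ throughout.

Apply (4) to each metric and test with $\xi=y^i\chi_i(t)$. Conservation gives

$$E^{ac}g_{cb}+\bar E^{ac}f_{cb}=u^aq_b$$

for some covector $q$. The forms $gA^m$ and $fA^m$ are symmetric, so taking the trace against $A^m$ gives $q(A^mu)=0$ for every $m\geq0$.

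Suppose that $u,Au,A^2u,A^3u$ are independent, as is generically true. Then $q=0$, so $E^{ac}g_{cb}$ lies in $\mathfrak h$. Also $\mathfrak h=0$, because every matrix commuting with $A$ is then a polynomial in $A$. Conservation is thus equivalent to

$$E^{ab}=0,\qquad \bar E^{ab}=0,\qquad E_a+\bar E_a=0 .$$

The two force laws combine into a sum, as anticipated in [7]. The two spin equations, however, hold separately. By Corollary 2, they result from the assumed form of the stresses and do not hold for general bodies.

**(ii) Bi-metric cosmology.** Let

$$g=a^2(-c^2dt^2+d\mathbf x^2),\qquad f=\bar a^2(-\bar c^2dt^2+d\mathbf x^2),$$

where $a,\bar a,c,\bar c$ are smooth positive functions of $t$. The coordinate light speeds are $c$ and $\bar c$. The total spatial momentum of any body is constant.

**Theorem 5.** *A continuous curve is followed by arbitrarily small nonzero positive bodies of zero total spatial momentum if and only if it is Lipschitz and*

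$$\left|\frac{d\mathbf x}{dt}\right|\le\frac{|\bar c-c|}{2}\qquad\text{almost everywhere.} \tag{17}$$

*Proof.* For a monopole put $e=a^2c^2\tau^{00}$, $\pi^i=a^2\tau^{0i}$ and $s^{ij}=a^2\tau^{ij}$, and similarly for $\bar\tau$. The orthonormal components of $\tau$ are $e$, $c\pi$ and $s$. For $p=(-\mathcal E,\mathbf 0)$, the first equation of (15) reads

$$e+\bar e=\mathcal E,\qquad \pi+\bar\pi=0,\qquad s+\bar s=0,\qquad \mathcal E\,\frac{d\mathbf x}{dt}=(\bar c^2-c^2)\bar\pi . \tag{18}$$

For necessity, apply Theorem 3(a), and let $m$ be a unit vector along $\bar\pi$. Positivity on the null covectors with orthonormal components $(1,\pm m)$ gives

$$e+s(m,m)\ge2c|\pi|,\qquad \bar e+\bar s(m,m)\ge2\bar c|\bar\pi| .$$

Adding these gives $\mathcal E\ge2(c+\bar c)|\bar\pi|$, and (17) follows from (18).

For sufficiency, write $d\mathbf x/dt=\frac12(\bar c-c)\zeta(t)$ with $|\zeta|\le1$. Mollifying $\zeta$ preserves this bound and changes the curve uniformly little. We may therefore take $\zeta$ smooth. Set

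$$s=\bar s=0,\qquad e=\frac{c\,\mathcal E}{c+\bar c},\qquad \bar e=\frac{\bar c\,\mathcal E}{c+\bar c},\qquad \bar\pi=-\pi=\frac{\mathcal E\,\zeta}{2(c+\bar c)} .$$

These satisfy (18). For a tensor without stress, the dominant energy condition is $e\ge2c|\pi|$, and it holds in both sectors. The rest of (15) is

$$\frac{d\mathcal E}{dt}=e\,\frac{d}{dt}\log(ac)+\bar e\,\frac{d}{dt}\log(\bar a\bar c).$$

This is linear and homogeneous in $\mathcal E$, so it has a positive solution. The metrics do not depend on $\mathbf x$. Hence $w_\varepsilon(\mathbf x-\mathbf x(t))\,\sigma(t)$ is an exactly conserved positive body with zero momentum. ∎

The two sectors carry opposite momenta, but their energy fluxes do not cancel. In general relativity, bodies of zero momentum can also drift in a cosmological space-time, through their higher multipoles [23]. That effect disappears with the size of the body. The motion in Theorem 5 is independent of the size, and persists when both metrics are flat.

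## 7 Spinning and Spinning Deviation Equations of Geodesic-Invariant Gravitation

In Verozub's theory the connections $\Gamma$ and

$$\hat\Gamma^a_{bc}=\Gamma^a_{bc}+\delta^a_b\varphi_c+\delta^a_c\varphi_b,\qquad \varphi_a=\partial_a\varphi,$$

are equivalent. Spinning equations for this theory are written in [7], but their behaviour under this mapping is not determined there. The Killing operator is known to be invariant on suitably weighted covectors [24], which suggests the following law.

**Proposition.** *Put $V^a=S^{ab}\varphi_b$. The pair $(P^a,S^{ab})$ solves the Papapetrou equations of $\Gamma$ if and only if*

$$\hat P=e^{-2\varphi}(P+V),\qquad \hat S=e^{-2\varphi}S$$

*solves those of $\hat\Gamma$ on the same curve.*

*Proof.* With $\varphi_{bc}=\nabla_b\varphi_c-\varphi_b\varphi_c$, the curvature changes by

$$\hat R^a{}_{bcd}=R^a{}_{bcd}+\delta^a_d\varphi_{bc}-\delta^a_c\varphi_{bd}.$$

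Direct substitution gives $e^{2\varphi}\hat\nabla_u\hat S^{ab}=\dot S^{ab}+2V^{[a}u^{b]}$, which proves the spin equation. The original spin equation also yields

$$\dot V^a=\dot\varphi P^a-u^aP^b\varphi_b+S^{ac}u^b\nabla_b\varphi_c .$$

Using $V^a\varphi_a=0$, we obtain

$$e^{2\varphi}\hat\nabla_u\hat P^a=\dot P^a+S^{ac}u^b\varphi_{bc}=-\tfrac12\hat R^a{}_{bcd}u^bS^{cd}.$$

Replacing $\varphi$ by $-\varphi$ gives the converse. ∎

Applying this map to families of solutions shows that the deviation equations are invariant as well. A supplementary condition on the spin refers to a metric, and is not covered by the statement.

## 8 Conclusions

The conservation law gives one system of spinning equations (7), and one system of deviation equations (10), for every pair of metrics. When matter couples to a single metric, they are the equations of general relativity in that metric. In that case they are also invariant under geodesic mappings.

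When matter couples to both metrics, only $4+d$ of the ten equations remain evolution laws. Theorem 2 shows that the remaining freedom is available to smooth bodies of positive energy. For a generic pair there is consequently no universal precession law. Unless the metrics are constantly proportional, there is no universal law for the path either. No single geometry, Riemannian or Finslerian, can then have the paths of all such bodies as its geodesics. In cosmology, the sharp bound (17) measures the freedom left to a body of zero momentum.

These results concern test bodies restricted only by conservation and the dominant energy condition, as in the Geroch–Jang theorem. A particular matter Lagrangian selects a smaller class of bodies, and self-gravity is not included. Outside the cases of Theorems 3(b) and 5, we have not determined which solutions of (15) are attained.

## References

[1] N. Rosen, *Gen. Relativ. Gravit.* **4**, 435 (1973).

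[2] J. W. Moffat, arXiv:hep-th/0208122 (2002).

[3] M. Milgrom, *Phys. Rev. D* **80**, 123536 (2009).

[4] S. F. Hassan and R. A. Rosen, *JHEP* **02**, 126 (2012).

[5] L. V. Verozub, arXiv:0911.5512 (2009).

[6] Y. Akrami, T. S. Koivisto and A. R. Solomon, arXiv:1404.0006 (2014).

[7] M. E. Kahil, *Spinning and Spinning Deviation Equations of Bi-metric Type Theories*, arXiv preprint (2019).

[8] M. Mathisson, *Acta Phys. Polon.* **6**, 163 (1937); A. Papapetrou, *Proc. R. Soc. Lond. A* **209**, 248 (1951).

[9] W. Tulczyjew, *Acta Phys. Polon.* **18**, 393 (1959).

[10] J.-M. Souriau, *Ann. Inst. H. Poincaré A* **20**, 315 (1974); W. G. Dixon, *Phil. Trans. R. Soc. Lond. A* **277**, 59 (1974).

[11] R. Geroch and P. S. Jang, *J. Math. Phys.* **16**, 65 (1975).

[12] R. Geroch and J. O. Weatherall, arXiv:1707.04222 (2017).

[13] I. Bailey and W. Israel, *Commun. Math. Phys.* **42**, 65 (1975).

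[14] D. Puetzfeld and Yu. N. Obukhov, arXiv:1408.5669 (2014).

[15] L. Marsot and Y. Liu, arXiv:2504.18499 (2025).

[16] S. E. Gralla, arXiv:1002.5045 (2010).

[17] S. F. Hassan and M. Kocic, *JHEP* **05**, 099 (2018).

[18] R. Geroch, *Commun. Math. Phys.* **13**, 180 (1969).

[19] S. L. Bażański, *J. Math. Phys.* **30**, 1018 (1989).

[20] M. Heydari-Fard, M. Mohseni and H. R. Sepangi, *Phys. Lett. B* **626**, 230 (2005).

[21] M. E. Bogovskii, *Dokl. Akad. Nauk SSSR* **248**, 1037 (1979).

[22] P. Isett, Y. Mao, S.-J. Oh and Z. Tao, *Integral formulas for under/overdetermined differential operators via recovery on curves and the finite-dimensional cokernel condition I*, arXiv preprint (2025).

[23] A. I. Harte, arXiv:0706.2909 (2007).

[24] M. Eastwood, *Notes on projective differential geometry*, IMA Vol. Math. Appl. **144**, Springer (2008).
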